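\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Hs}{\mathcal H}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\dint}{{\rm d}}
\newcommand{\tv}{d_{\rm tv}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\title{Convergence and cutoff of elliptical slice sampling\\ from an arbitrary initial state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that elliptical slice sampling on a separable Hilbert space converges to the posterior from every initial state, provided the likelihood is bounded, lower semicontinuous and almost everywhere continuous. No tail, convexity or drift condition is needed. Under an averaged H\"older condition the Wasserstein distance after $n$ steps is at most $K\exp(-c\sqrt n)$, with dimension-independent constants, and the exponent $1/2$ is optimal. A further condition, satisfied by all log-concave likelihoods in this class, gives a geometric rate. For $d$-dimensional discretizations we determine the total variation mixing time asymptotically. There is a cutoff at time $\lambda^{-1}\log R_d$, where $R_d$ is the maximum of $d^{1/4}$ and the Cameron--Martin norm of the initial state, and $\lambda$ is a Lyapunov exponent. In the H\"older case the cutoff profile is Gaussian.
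\end{abstract}

\noindent\emph{Keywords:} Cutoff; elliptical slice sampling; mixing time; Wasserstein distance

\section{Introduction}

Elliptical slice sampling (ESS), due to \citet{MAM}, is a widely used Markov chain method for posterior distributions of the form
\[
\mu(\dint y)=\frac1Z\,\rho(y)\,\mu_0(\dint y),\qquad Z=\int_\Hs\rho\,\dint\mu_0 .
\]
Here $\rho$ is a likelihood and $\mu_0=\mathcal N(0,C)$ is a Gaussian prior on a separable Hilbert space $\Hs$. A transition draws a random ellipse through the current state and selects a point on it with the shrinkage procedure of \citet{Neal}. It needs neither gradients nor a step size.

\citet{HTR} showed that for lower semicontinuous $\rho$ the transition kernel is well defined, reversible and positive semi-definite, also if $\dim\Hs=\infty$. They proposed dimension-independent convergence as the next problem. The convergence results for ESS that we are aware of are finite-dimensional. \citet{NRS} prove geometric ergodicity on $\R^d$ under a tail condition, with constants that depend on $d$. \citet{MT} bound the mixing time by $O(\log d)$ when the likelihood is constant.

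More is known for the preconditioned Crank--Nicolson (pCN) algorithm. \citet{HSV} prove dimension-independent Wasserstein convergence, assuming a local Lipschitz condition and a lower bound on the acceptance probability in the tails. Their weak Harris approach has been extended to multiproposal versions by \citet{CGMS}. Spectral gaps of pCN are obtained under convexity by \citet{ALPW} and under quasiconvexity by \citet{KR}.

A spectral gap controls initial distributions that have a density w.r.t.\ $\mu$. In infinite dimensions, however, a chain started at a fixed point may remain singular to $\mu$ at all times. We study ESS from such a point, for bounded likelihoods with arbitrary tails. Our results are the following.
\begin{enumerate}
\item If $\rho$ is $\mu_0$-almost everywhere continuous, then ESS converges to $\mu$ from every initial state. After an explicit correction of the output, it even converges in total variation (Theorem~\ref{thm:main}). Lower semicontinuity alone is not enough, since the chain can then converge to the prior (Example~\ref{ex:prior}).
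\item Under an averaged H\"older condition the rate is $\exp(-c\sqrt n)$, independently of the dimension. The exponent cannot be improved (Theorem~\ref{thm:sharp}). The rate is geometric if, in addition, $\rho$ is log-concave or satisfies the tail condition of \citet{NRS}.
\item The $d$-dimensional discretizations exhibit a total variation cutoff at an explicit time of order at least $\log d$. In the H\"older case we also identify the window and the profile (Theorem~\ref{thm:cutoff}). Recent general cutoff criteria for sampling algorithms rest on log-concavity, see \citet{PS}. Here the likelihood may be multimodal and discontinuous.
\end{enumerate}

The proofs use that the state of ESS is a linear combination of the initial state and the prior draws made so far. The coefficients depend on those draws in a complicated way. We show that this dependence does not matter: after one rotation by nearly $\pi/2$, the normalized contribution of the draws has a square integrable density w.r.t.\ $\mu_0$, with a dimension-free bound. Such rotations occur frequently for every bounded likelihood, and they take the place of the small sets of the finite-dimensional theory.

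Section~\ref{sec:prel} contains the setting, the counterexample and the tools. Convergence is proved in Section~\ref{sec:conv} and cutoff in Section~\ref{sec:cutoff}. Three longer arguments are deferred to the appendix.

\section{Preliminaries and notation}\label{sec:prel}

Let $\Hs$ be a separable Hilbert space of finite or infinite dimension, and let $C$ be a non-singular trace class covariance operator. \emph{Throughout, $\rho$ is bounded, lower semicontinuous and not identically zero.} Scaling does not affect the algorithm, so we take $\rho\colon\Hs\to[0,1]$. The state space is the open set $D=\{\rho>0\}$.

We write $\tv$ for the total variation distance, normalized to $[0,1]$, and $\mathcal W$ for the $1$-Wasserstein distance w.r.t.\ the norm of $\Hs$. Random variables appearing as arguments stand for their distributions. We identify the circle $\mathbb T$ with $(-\pi,\pi]$ and set
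\[
p_{y,w}(\gamma)=\cos(\gamma)\,y+\sin(\gamma)\,w .
\]
If $y,w$ are independent with distribution $\mu_0$, then $p_{y,w}(\gamma)\sim\mu_0$ for each $\gamma$.

\subsection{The transition mechanism and the shrinkage procedure}

Let $\gamma_1,\gamma_2,\dots$ be independent and uniform on $\mathbb T$. Call $\gamma_i$ \emph{visible} if it lies in the connected component of $0$ in $\mathbb T\setminus\{\gamma_1,\dots,\gamma_{i-1}\}$. A transition of ESS from $y\in D$ consists of three steps.
\begin{enumerate}
\item Independently draw $w\sim\mu_0$, a uniform $u\in(0,1)$ and the sequence $(\gamma_i)$. Set $T=u\rho(y)$.
\item Let $\theta$ be the first visible $\gamma_i$ in the slice $S=\{\gamma\colon\rho(p_{y,w}(\gamma))>T\}$.
\item Return $p_{y,w}(\theta)$.
\end{enumerate}
This is the usual algorithm. The component of $0$ is the current bracket, invisible points do not change it, and the next visible point is uniform in it. Note that
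\begin{equation}\label{eq:visible}
\text{for every $\eta\in(0,\pi)$, the first $\gamma_i$ in $[-\eta,\eta]$ is visible.}
\end{equation}
Since $S$ is a neighborhood of $0$, step 2 terminates almost surely.

Denote the transition kernel by $H$. For $\rho>0$, \citet[Theorem~3.1]{HTR} states that $H$ is reversible w.r.t.\ $\mu$ and positive semi-definite on $L^2(\mu)$. Both properties extend to $\rho\ge0$. Indeed, the kernel for $\rho+\eta$ differs from $H(y,\cdot)$ by at most $\eta/(\rho(y)+\eta)$ in total variation, and we may let $\eta\downarrow0$.

\begin{lem}\label{lem:angle}
For any open $S\ni0$, the angle $\theta$ of step 2 has a Lebesgue density $q$ with
\[
\frac{\one_S(\gamma)}{2\pi}\le q(\gamma)\le\frac{2}{|\gamma|}.
\]
In particular, $\P(|\cos\theta|\le r\mid S)\le 8r$ for all $r>0$.
\end{lem}
\begin{proof}
The lower bound, also used by \citet{NRS}, holds because $\gamma_1$ is visible. Given $\gamma_i=\gamma$, this point is visible only if one of the two arcs from $0$ to $\gamma$ contains no earlier point. That has probability at most $2(1-|\gamma|/2\pi)^{i-1}$. Summing over $i$ and dividing by $2\pi$ gives the upper bound. For $r\le1/2$ the set $\{|\cos\gamma|\le r\}$ has length at most $4\pi r/3$, and $q\le6/\pi$ on it. For larger $r$ the last claim is trivial.
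\end{proof}

Let $(X_n)$ be the ESS chain with $X_0=x\in D$. The random variables of its $k$th transition are denoted by $w_k,u_k,(\gamma_{k,i})_i$ and $\theta_k$. By induction,
\begin{equation}\label{eq:linear}
X_n=a_nx+\sum_{j=1}^n b_{n,j}\,w_{n+1-j},\qquad a_n=\prod_{k=1}^n\cos\theta_k,
\end{equation}
where $b_{n,1}=\sin\theta_n$ and $b_{n,j+1}=\cos(\theta_n)\,b_{n-1,j}$. The Euclidean norm of $b_n$ satisfies $|b_n|^2=1-a_n^2$. By Lemma~\ref{lem:angle}, $0<|a_n|<1$ almost surely for $n\ge1$. We define the \emph{corrected state}
\[
\widehat X_n=\frac{X_n-a_nx}{\sqrt{1-a_n^2}} .
\]
To compute it, one only has to keep track of the number $a_n$.

\begin{example}\label{ex:prior}
Let $\dim\Hs=\infty$ and let $(e_i)$ be an orthonormal eigenbasis of $C$. Put $y^{(i)}=\langle y,e_i\rangle/\langle Ce_i,e_i\rangle^{1/2}$. By the law of large numbers, the set
\[
A=\Big\{y\colon\lim_{N\to\infty}\frac1N\sum_{i\le N}(y^{(i)})^2=1\Big\}
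\]
has $\mu_0(A)=\mu(A)=1$. Start at $x=0$. By \eqref{eq:linear} the corresponding limit for $X_n$ is $1-a_n^2<1$. Hence $X_n\notin A$ almost surely, and $\tv(X_n,\mu)=1$ for all $n$.

Now choose a compact $B\subseteq A$ with $0<\mu_0(B)<1$, and let $\rho=1-\frac12\one_B$. This likelihood is lower semicontinuous and bounded away from zero and infinity. By the same computation, no proposal ever lies in $B$. Thus the chain from $0$ coincides with the chain for the constant likelihood. It converges weakly to $\mu_0$, although $\mu\neq\mu_0$.
\end{example}

\subsection{Conditions on the likelihood}

For $\delta>0$ let $\rho_\delta(y)$ and $\rho^\delta(y)$ be the infimum and the supremum of $\rho$ on the open ball of radius $\delta$ around $y$. We measure regularity by the averaged oscillation
\[
\omega(\delta)=\int_\Hs(\rho^\delta-\rho_\delta)\,\dint\mu_0,
\]
a device borrowed from the theory of expanding maps, see \citet{Saussol}. By dominated convergence, $\omega(0+)=0$ if and only if $\rho$ is continuous at $\mu_0$-almost every point.

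By lower semicontinuity, $\rho_\delta\uparrow\rho$ as $\delta\downarrow0$. So there always is an $M\ge1$ with
\begin{equation}\label{eq:M}
\tr C\le M\qquad\text{and}\qquad\int_\Hs\rho_{1/M}\,\dint\mu_0\ge\frac1M .
\end{equation}
We fix such an $M$ and note that $1/M\le Z\le1$. For rates we use the conditions
\begin{align}
\omega(\delta)&\le M\delta^\alpha\quad\text{for all }\delta>0\text{ and some fixed }\alpha\in(0,1],\label{eq:Hol}\\
\E[\sin^2\theta_1\mid X_0=y]&\ge1/M\quad\text{for all }y\in D.\label{eq:G}
\end{align}
They are assumed only where this is stated. All three conditions remain valid if $M$ is increased.

\begin{rem}\label{rem:examples}
Condition \eqref{eq:Hol} holds, for a suitable $M$, if $\rho$ is H\"older continuous or the indicator of a finite intersection of open half-spaces. By Fernique's theorem it holds for $\rho=e^{-\Phi}$ if $\Phi\ge0$ and the Lipschitz constant of $\Phi$ on centered balls grows at most exponentially in the radius. It is preserved under products.

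Condition \eqref{eq:G} holds, for a suitable $M$, if $\rho$ is log-concave. Indeed, for $\gamma\in[\pi/3,\pi/2]$ and $w'=\sin(\gamma)w/(1-\cos\gamma)$ we have
\[
\rho(p_{y,w}(\gamma))\ge\rho(y)^{\cos\gamma}\rho(w')^{1-\cos\gamma}\ge\rho(y)\rho(w').
\]
So a first proposal at the angle $\gamma$ is accepted with probability at least $\E\rho(w')>0$, whatever $y$ is.

It also follows from the tail condition of \citet{NRS}. That condition says that, for some $s\in(0,1)$ and all $y$ of large norm, $\rho(y')\ge\rho(y)$ whenever $\|y'\|\le s\|y\|$. For $y$ of sufficiently large norm, the first proposal is then accepted if $|\cos\gamma_1|\le s/2$ and $\|w\|\le2M$. The remaining $y$ are covered by the event in Definition~\ref{def:renewal} below.
\end{rem}

\emph{Convention.} The letters $c>0$ and $K<\infty$ denote constants that may change from line to line. They depend only on $M$, and on $\alpha$ where \eqref{eq:Hol} is assumed. In statements about the chain started at $x$, the constant $K$ may also depend on an upper bound for $\|x\|$. None of them depends on the dimension. We set $\kappa=1$ if \eqref{eq:G} is assumed, and $\kappa=1/2$ otherwise.

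The following $L^2$ estimate is proved in Appendix~\ref{app:L2}.

\begin{lem}\label{lem:L2}
For all measurable $f$ with $|f|\le1$ and all $m\ge0$,
\[
\|H^mf-\mu(f)\|_{L^2(\mu)}\le Ke^{-cm^\kappa}.
\]
\end{lem}

We apply it to measures that are only weakly dominated by $\mu$. Suppose $\nu(A)\le K\mu(A)^{s}$ for all Borel sets $A$, where $s\in\{1/4,1/2\}$. The layer cake formula and Jensen's inequality give
\begin{equation}\label{eq:layer}
\nu(f)\le K\mu(f)^s\qquad\text{for }0\le f\le1 .
\end{equation}
With $f=|H^k\one_A-\mu(A)|$, Lemma~\ref{lem:L2} then yields
\begin{equation}\label{eq:warm}
\sup_A|\nu H^k(A)-\nu(\Hs)\mu(A)|\le Ke^{-cm^\kappa}\qquad\text{for }k\ge m .
\end{equation}

\subsection{Adaptive combinations of Gaussian vectors}

The next lemma is the source of absolute continuity. Its coefficients may depend on the Gaussian vectors in any way. The proof adapts a standard Hilbert--Schmidt computation for second quantized operators; see \citet{Janson} for background.

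\begin{lem}\label{lem:adaptive}
Let $w_1,\dots,w_n$ be independent with distribution $\mu_0$, and let $q_1,\dots,q_n\in(0,1)$. Let $\beta$ be any random vector in $\R^n$ with $\sum_j\beta_j^2/q_j\le1$. Let $w\sim\mu_0$ be independent of $(\beta,w_1,\dots,w_n)$. Then, for every Borel set $A$,
\[
\P\Big(\sum_{j=1}^n\beta_jw_j+\sqrt{1-|\beta|^2}\,w\in A\Big)\le\mu_0(A)^{1/2}\prod_{j=1}^n(1-q_j)^{-1/2}.
\]
\end{lem}
\begin{proof}
A Borel set can be approximated by cylinder sets under two probability measures simultaneously. We may therefore assume that $\Hs=\R^d$ and $C=I$. For $g\in L^2(\mu_0)$ and deterministic $b\in\R^n$ with $|b|<1$, define
\[
F_g(b)=\int g\Big(\sum_jb_jw_j+\sqrt{1-|b|^2}\,z\Big)\mu_0(\dint z).
\]
It suffices to show that $\E|F_g(\beta)|\le\|g\|_2\prod_j(1-q_j)^{-1/2}$. For fixed $b,w_1,\dots,w_n$, the number $F_g(b)$ is the integral of $g$ against a measure with bounded $\mu_0$-density. So it is continuous in $g\in L^2(\mu_0)$, and by Fatou's lemma we may assume that $g$ is a polynomial. Write $g=\sum_mg_m$, where $g_m$ is the Hermite component of degree $m$.

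The generating function $G_t(y)=\exp(\langle t,y\rangle-|t|^2/2)$ of the Hermite polynomials satisfies
\[
F_{G_t}(b)=\prod_jG_{b_jt}(w_j),\qquad\E[F_{G_t}(b)F_{G_{t'}}(b')]=e^{\langle b,b'\rangle\langle t,t'\rangle}.
\]
Compare powers of $t$ and $t'$. In multi-index notation this gives
\[
F_{g_m}(b)=\sum_{|k|=m}b^k\Phi_k,\qquad\E[F_{g_m}(b)F_{g_m}(b')]=\langle b,b'\rangle^m\|g_m\|_2^2,
\]
where the $\Phi_k$ are functions of $w_1,\dots,w_n$. Comparing coefficients once more, $\E\Phi_k^2=\binom mk\|g_m\|_2^2$ with the multinomial coefficient $\binom mk$. By the Cauchy--Schwarz inequality and the multinomial theorem,
\[
F_{g_m}(\beta)^2\le\Big(\sum_j\frac{\beta_j^2}{q_j}\Big)^m\sum_{|k|=m}\binom mk^{-1}q^k\Phi_k^2\le\sum_{|k|=m}\binom mk^{-1}q^k\Phi_k^2 .
\]
The right-hand side does not involve $\beta$. Therefore
\[
\E|F_g(\beta)|\le\sum_m\|g_m\|_2\Big(\sum_{|k|=m}q^k\Big)^{1/2}\le\|g\|_2\prod_j(1-q_j)^{-1/2}.\qedhere
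\]
\end{proof}

\section{Convergence of elliptical slice sampling from every initial state}\label{sec:conv}

\begin{thm}\label{thm:main}
Let $\rho\colon\Hs\to[0,1]$ be lower semicontinuous, and let $(X_n)$ be the ESS chain started at an arbitrary $x$ with $\rho(x)>0$.
\begin{enumerate}
\item[(i)] If $\rho$ is continuous $\mu_0$-almost everywhere, then $\mathcal W(X_n,\mu)\to0$ and $\tv(\widehat X_n,\mu)\to0$. In particular, $\mu$ is the only stationary distribution of $H$ on $D$.
\item[(ii)] If \eqref{eq:Hol} holds, then $\mathcal W(X_n,\mu)+\tv(\widehat X_n,\mu)\le Ke^{-c\sqrt n}$ for all $n\ge1$.
\item[(iii)] If \eqref{eq:Hol} and \eqref{eq:G} hold, then $\mathcal W(X_n,\mu)+\tv(\widehat X_n,\mu)\le Ke^{-cn}$ for all $n\ge1$.
\end{enumerate}
Here $c$ depends only on $M$ and $\alpha$, and $K$ only on $M$, $\alpha$ and an upper bound for $\|x\|$.
\end{thm}

No bound with this uniformity can decay faster than the one in (ii). This is the content of the next theorem, which is proved in Appendix~\ref{app:sharp}.

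\begin{thm}\label{thm:sharp}
There is an absolute constant $M$ with the following property. For every sufficiently large $n$ there are a finite-dimensional $\Hs$, a pair $(C,\rho)$ satisfying \eqref{eq:M} and \eqref{eq:Hol} with $\alpha=1$, and an $x\in D$ with $\|x\|\le M$, such that $\mathcal W(X_n,\mu)\ge e^{-M\sqrt n}$.
\end{thm}

To prove Theorem~\ref{thm:main}, we first find random times at which the distribution of $\widehat X_n$ is weakly dominated by $\mu$. From such a time on, we couple $(\widehat X_n)$ with an exact ESS chain.

\subsection{Renewal times}

We monitor the size of the state and the weight of old prior draws by
\[
V_n=\|X_n\|^2+a_n^2\|x\|^2+J_n,\qquad J_n=\Big(\sum_{j=1}^nj^2b_{n,j}^2\Big)^{1/2}.
\]
Minkowski's inequality, applied to $j=(j-1)+1$, gives $J_n\le|\cos\theta_n|J_{n-1}+1$. The mixed term in $\|X_n\|^2$ is at most $\frac12\sin^2(\theta_n)\|X_{n-1}\|^2+2\cos^2(\theta_n)\|w_n\|^2$. Since $|\cos|\le1-\frac12\sin^2$, we obtain
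\begin{equation}\label{eq:V}
V_n\le\big(1-\tfrac12\sin^2\theta_n\big)V_{n-1}+\zeta_n,\qquad\zeta_n=1+2\|w_n\|^2 .
\end{equation}

\begin{defi}\label{def:renewal}
For $v\ge4M^2$ put $r=1/(4M\sqrt v)$, and let $E_k(v)$ be the event
\[
\rho_{1/M}(w_k)\ge\frac1{2M},\qquad\|w_k\|\le2M,\qquad u_k<\frac1{2M},\qquad\Big|\gamma_{k,1}-\frac\pi2\Big|\le r .
\]
We call $k$ a \emph{$v$-renewal} if $V_{k-1}\le v$ and $E_k(v)$ occurs.
\end{defi}

By \eqref{eq:M}, the two conditions on $w_k$ hold jointly with probability at least $\frac1{2M}-\frac1{4M}$. So $\P(E_k(v))\ge c/\sqrt v$, and $E_k(v)$ is independent of the first $k-1$ transitions.

At a $v$-renewal, the first proposal is within distance $r\sqrt v+Mr^2<1/(2M)$ of $w_k$. Its likelihood is therefore at least $1/(2M)$, and it is accepted. Moreover,
\[
\|\widehat X_k-X_k\|\le\frac{r\sqrt v}{\sqrt{1-r^2}}+3Mr^2<\frac1{2M}.
\]
Thus every $v$-renewal satisfies
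\begin{equation}\label{eq:renewal}
\theta_k=\gamma_{k,1},\qquad|\cos\theta_k|\le r\le\frac18,\qquad\min\{\rho(X_k),\rho(\widehat X_k)\}\ge\frac1{2M}.
\end{equation}

By \eqref{eq:V}, the process $V_n$ gains at most order $m$ during $m$ steps. One therefore expects at least order $\sqrt m$ renewals in that time. The next lemma, proved in Appendix~\ref{app:renewal}, makes this precise.

\begin{lem}\label{lem:renewal}
For all $n\ge0$ we have $\E V_n\le K$ and $\P(|a_n|>e^{-cn^\kappa})\le Ke^{-cn^\kappa}$. For every $m\ge1$ there is a $v(m)\ge4M^2$ such that, for all $n\ge0$,
\[
\P\big(\text{none of $n+1,\dots,n+m$ is a $v(m)$-renewal}\big)\le Ke^{-cm^\kappa}.
\]
\end{lem}

The bounds in the following lemma are uniform in $k$ and $v$. Its second part is needed in Section~\ref{sec:cutoff}.

\begin{lem}\label{lem:warm}
For all $k\ge1$, $v\ge4M^2$ and Borel sets $A$,
\begin{equation}\label{eq:warm1}
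\P(k\text{ is a $v$-renewal},\ \widehat X_k\in A)\le K\mu(A)^{1/2}.
\end{equation}
If $\dim\Hs=d<\infty$ and $R=\max\{d^{1/4},\|C^{-1/2}x\|\}$, then also
\begin{equation}\label{eq:warm2}
\P(k\text{ is a $v$-renewal},\ |a_{k-1}|R\le1,\ X_k\in A)\le K\mu(A)^{1/4}.
\end{equation}
\end{lem}
\begin{proof}
By \eqref{eq:renewal} we may assume that $\rho\ge1/(2M)$ on $A$. Then $\mu_0(A)\le2M\mu(A)$. Write $\gamma=\gamma_{k,1}$ and $\Omega'=\{V_{k-1}\le v,\ |\gamma-\pi/2|\le r\}$. This event does not involve $w_k$.

Take $q_j=v/(v^2+j^2)$. Then $q_j\le1/4$ and $\sum_jq_j\le\pi/2$, so that $\prod_j(1-q_j)^{-1}\le e^\pi$. On $\Omega'$, every $\beta$ with $|\beta_j|\le|\cot\gamma|\,|b_{k-1,j}|$ for all $j$ satisfies
\begin{equation}\label{eq:ellipsoid}
\sum_j\frac{\beta_j^2}{q_j}\le4r^2v\Big(1+\frac{J_{k-1}^2}{v^2}\Big)\le1 .
\end{equation}

For \eqref{eq:warm1}, let $\beta=\cos(\gamma)\,b_{k-1}/(1-a_{k-1}^2\cos^2\gamma)^{1/2}$ on $\Omega'$, and $\beta=0$ otherwise. At a $v$-renewal,
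\[
\widehat X_k=\sum_j\beta_jw_{k-j}+\sqrt{1-|\beta|^2}\,w_k .
\]
So the claim follows from \eqref{eq:ellipsoid} and Lemma~\ref{lem:adaptive}.

For \eqref{eq:warm2}, let $\beta=\cos(\gamma)\,b_{k-1}$ on $\Omega'\cap\{|a_{k-1}|R\le1\}$, and $\beta=0$ otherwise. Work on this event, and condition on $\gamma$ and the first $k-1$ transitions. Put $a=a_{k-1}\cos\gamma$, $s=1-|\beta|^2$ and $z=\sum_j\beta_jw_{k-j}$. The first proposal has distribution $P_1=\mathcal N(z+ax,(s-a^2)C)$, whereas $z+\sqrt s\,w_k$ has distribution $P_2=\mathcal N(z,sC)$. A Gaussian integration gives
\[
\int\Big(\frac{\dint P_1}{\dint P_2}\Big)^2\dint P_2=\Big(1-\frac{a^4}{s^2}\Big)^{-d/2}\exp\Big(\frac{a^2\|C^{-1/2}x\|^2}{s+a^2}\Big)\le2,
\]
because $|a|R\le1/8$ and $s\ge63/64$. Hence $P_1(A)\le(2P_2(A))^{1/2}$. Now take expectations and apply Jensen's inequality and Lemma~\ref{lem:adaptive}.
\end{proof}

\subsection{Coupling the corrected chain}

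The corrected chain also moves on ellipses. For $|a|<1$ and $b=\sqrt{1-a^2}$, define $\psi_a\colon\mathbb T\to\mathbb T$ by
\[
\big(\cos\psi_a(\gamma),\sin\psi_a(\gamma)\big)=\frac{(b\cos\gamma,\ \sin\gamma)}{\sqrt{1-a^2\cos^2\gamma}} .
\]
This is a diffeomorphism that fixes $0$, with derivative $b/(1-a^2\cos^2\gamma)\in[b,1/b]$. It satisfies
\begin{equation}\label{eq:psi}
p_{ax+by,w}(\gamma)=a\cos(\gamma)\,x+\sqrt{1-a^2\cos^2\gamma}\;p_{y,w}(\psi_a(\gamma)).
\end{equation}
With $\widehat\theta_{k+1}=\psi_{a_k}(\theta_{k+1})$ we get $\widehat X_{k+1}=p_{\widehat X_k,w_{k+1}}(\widehat\theta_{k+1})$ for $k\ge1$. Define the non-decreasing function
\[
\chi(\eps)=\inf_{N\in\N}\Big\{N\big(\omega(3\eps)+\eps^2\big)+\omega(N^{-1/4})+N^{-1/2}\Big\}.
\]
If $\omega(0+)=0$, then $\chi(0+)=0$. Under \eqref{eq:Hol}, the choice $N=\lceil\eps^{-\alpha/2}\rceil$ gives $\chi(\eps)\le K\eps^c$ for $\eps\le1$.

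\begin{lem}\label{lem:couple}
For $\eps\in(0,1/2]$ there is a measurable $\Delta_\eps\colon D\to[0,1]$ with $\mu(\Delta_\eps)\le K\chi(\eps)$ and the following property. Given $\widehat X_k=y\in D$ and $a_k=a$ with $|a|(1+\|x\|)\le\eps$, the next transition can be coupled with an ESS transition from $y$. Both use $w_{k+1}$, and the angle of the latter equals $\widehat\theta_{k+1}$ with probability at least $1-\Delta_\eps(y)$.
\end{lem}
\begin{proof}
Let $o(z)=\rho^{3\eps}(z)-\rho_{3\eps}(z)+\one\{\|z\|>1/\eps\}$, so that $\mu_0(o)\le\omega(3\eps)+M\eps^2$. Write $w=w_{k+1}$. For $z=p_{y,w}(\psi_a(\gamma))$, identity \eqref{eq:psi} gives $\|p_{X_k,w}(\gamma)-z\|\le\eps+\eps^2\|z\|$. Hence
\begin{equation}\label{eq:osc}
|\rho(p_{X_k,w}(\gamma))-\rho(z)|\le o(z).
\end{equation}

Let $T,(\gamma_i)$ drive the transition from $X_k$, and let $T',(\gamma_i')$ drive the one from $y$. Couple $T$ and $T'$ maximally. By \eqref{eq:osc} with $\gamma=0$, they differ with probability at most $o(y)/\rho(y)$. The density of $\psi_a(\gamma_i)$ w.r.t.\ the uniform distribution is at least $1-\eps^2$. So, independently for each $i$, we can arrange that $\P(\gamma_i'\ne\psi_a(\gamma_i))\le\eps^2$.

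Fix $N$ and put $z_i=p_{y,w}(\gamma_i')$. The map $\psi_a$ preserves visibility. By \eqref{eq:osc}, the coupling therefore succeeds unless one of the following happens:
\begin{enumerate}
\item[(a)] $T\ne T'$, or $\gamma_i'\ne\psi_a(\gamma_i)$ for some $i\le N$;
\item[(b)] $|T'-\rho(z_i)|\le o(z_i)$ for some $i\le N$;
\item[(c)] the transition from $y$ returns none of $\gamma_1',\dots,\gamma_N'$.
\end{enumerate}
Let $\pi_N(y)$ be the probability of (c). We may take
\[
\Delta_\eps(y)=\min\Big\{1,\ \frac{o(y)+2N\,\E\,o(z_1)}{\rho(y)}+N\eps^2+\pi_N(y)\Big\}.
\]
The $\mu$-integral of the fraction is at most $(1+2N)\mu_0(o)/Z$.

It remains to bound $\mu(\pi_N)$. Let $\eta=N^{-1/2}$. The first $\gamma_i'$ in $[-\eta,\eta]$ is visible by \eqref{eq:visible}, and its index exceeds $N$ with probability at most $e^{-N\eta/\pi}$. Call it $\gamma$. Averaged over $y\sim\mu$, the probability that $\gamma$ lies outside the slice is
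\[
\frac1Z\,\E\big(\rho(Y)-\rho(p_{Y,w}(\gamma))\big)_+,\qquad\text{where }Y\sim\mu_0 .
\]
Since $\E\|p_{Y,w}(\gamma)-Y\|^2\le M\eta^2$, this is at most $(\omega(\sqrt\eta)+M\eta)/Z$. Choosing $N$ to nearly attain the infimum in $\chi(\eps)$ completes the proof.
\end{proof}

Let $(Y_k)$ be a stationary ESS chain with angles $(\theta_k^*)$. For $\ell\in\{0,1,\dots,\infty\}$, let $\mathcal D(n,\ell)$ be the total variation distance between
\[
\big(\widehat X_n,(\widehat\theta_k,\widehat X_k)_{n<k\le n+\ell}\big)\qquad\text{and}\qquad\big(Y_n,(\theta^*_k,Y_k)_{n<k\le n+\ell}\big).
\]

\begin{lem}\label{lem:path}
For all $m\ge1$, $n\ge3m$ and $\ell$,
\[
\mathcal D(n,\ell)\le Ke^{-cm^\kappa}+Km\sum_{k=n-2m}^{n+\ell}\chi\big(Ke^{-ck^\kappa}\big)^{1/2}.
\]
In particular, \eqref{eq:Hol} implies $\mathcal D(n,\infty)\le Ke^{-cn^\kappa}$.
\end{lem}
\begin{proof}
Put $\eps_k=(1+\|x\|)e^{-ck^\kappa}$, with $c$ from Lemma~\ref{lem:renewal}. Since $\chi(\eps)\ge\eps^2$, the claim is trivial unless $\eps_{n-2m}\le1/2$. Let $\tau$ be the first $v(m)$-renewal in $\{n-2m+1,\dots,n-m\}$. By Lemma~\ref{lem:renewal}, outside an event of probability $Ke^{-cm^\kappa}$, the time $\tau$ exists and $|a_k|(1+\|x\|)\le\eps_k$ for all $k\ge n-2m$. By \eqref{eq:warm1},
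\[
\nu_j(A):=\P(\tau=j,\ \widehat X_j\in A)\le K\mu(A)^{1/2}.
\]

At time $\tau$, start an ESS chain $(\widetilde Y_k)$ from $\widetilde Y_\tau=\widehat X_\tau\in D$. From time $k$ to $k+1$, use the coupling of Lemma~\ref{lem:couple} with $\eps_k$, as long as all earlier attempts have succeeded and $|a_k|(1+\|x\|)\le\eps_k$. Afterwards run the two chains independently. Given the past up to $\tau$, the process $(\widetilde Y_k)$ has transition kernel $H$. By \eqref{eq:layer} and the stationarity of $\mu$, the probability of a failed attempt up to time $n+\ell$ is at most
\[
\sum_j\sum_{k=j}^{n+\ell}\nu_j\big(H^{k-j}\Delta_{\eps_k}\big)\le Km\sum_{k=n-2m}^{n+\ell}\chi(\eps_k)^{1/2}.
\]

On the event that $\tau$ exists, $\widetilde Y_n$ has the distribution $\sum_j\nu_jH^{n-j}$, where $n-j\ge m$. By \eqref{eq:warm}, this differs from $\mu$ by at most $Kme^{-cm^\kappa}$ on every set. By the Markov property, the same bound holds for the paths from time $n$ on, up to a factor $2$. Decreasing $c$ absorbs the factor $m$ in this term. The last claim follows with $m=\lfloor n/3\rfloor$.
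\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\tv(\widehat X_n,\mu)=\mathcal D(n,0)$. In case (i), let $n\to\infty$ and then $m\to\infty$ in Lemma~\ref{lem:path}. In cases (ii) and (iii), use the last statement of that lemma.

For the Wasserstein distance, couple $\widehat X_n$ maximally with $Y\sim\mu$. On $\{\widehat X_n=Y\}$ we have $\|X_n-Y\|\le|a_n|(\|x\|+\|Y\|)$. The second moments of $X_n$ and $Y$ are at most $K$. By the Cauchy--Schwarz inequality,
\[
\mathcal W(X_n,\mu)\le K(\E a_n^2)^{1/2}+K\,\tv(\widehat X_n,\mu)^{1/2},
\]
and $\E a_n^2\le Ke^{-cn^\kappa}$ by Lemma~\ref{lem:renewal}. Finally, if $\nu$ is stationary and $f$ is bounded and Lipschitz, then $\nu(f)=\nu(H^nf)\to\mu(f)$ by dominated convergence.
\end{proof}

\section{Cutoff for discretized elliptical slice sampling}\label{sec:cutoff}

Let $\dim\Hs=\infty$, let $(e_i)$ be an orthonormal eigenbasis of $C$, and let $P_d$ be the orthogonal projection onto $\Hs_d=\operatorname{span}\{e_1,\dots,e_d\}$. We consider ESS on $\Hs_d$ with the projected prior and the restriction of $\rho$. Its kernel is $H_d$, its target is $\mu_d$ and its oscillation modulus is $\omega_d$.

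Fix initial states $x_d\in\Hs_d\cap D$ with $\sup_d\|x_d\|<\infty$, and set
\[
R_d=\max\{d^{1/4},\|C^{-1/2}x_d\|\},\qquad\delta_d(n)=\tv\big(H_d^n(x_d,\cdot),\mu_d\big).
\]
For the stationary chain on $\Hs$, put $\xi_k^*=-\log|\cos\theta_k^*|$ and
\[
\lambda=\E\xi_1^*,\qquad\sigma^2=\Var\xi_1^*+2\sum_{k\ge2}\Cov(\xi_1^*,\xi_k^*).
\]
Define $\lambda_d$ and $\sigma_d^2$ in the same way for the stationary chain on $\Hs_d$.

\begin{thm}\label{thm:cutoff}
Let $\rho\colon\Hs\to[0,1]$ be lower semicontinuous and $\mu_0$-almost everywhere continuous. Then $\lambda,\sigma^2\in(0,\infty)$ and $\lambda_d\to\lambda$. Moreover:
\begin{enumerate}
\item[(i)] For every $\eps\in(0,1)$, as $d\to\infty$,
\[
\min\{n\colon\delta_d(n)\le\eps\}=(1+o(1))\,\frac{\log R_d}{\lambda}.
\]
\item[(ii)] Suppose that $\omega_d$ satisfies \eqref{eq:Hol} with the same $M$ and $\alpha$ for all large $d$. Then, for every $t\in\R$,
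\[
\lim_{d\to\infty}\delta_d\Big(\Big\lfloor\frac{\log R_d}{\lambda_d}+\frac{t\sigma}{\lambda^{3/2}}\sqrt{\log R_d}\Big\rfloor\Big)=\frac1{\sqrt{2\pi}}\int_t^\infty e^{-s^2/2}\,\dint s .
\]
\end{enumerate}
\end{thm}

The hypothesis of (ii) holds for all examples in the first paragraph of Remark~\ref{rem:examples}. For $x_d=0$ the mixing time is asymptotic to $\log(d)/(4\lambda)$. If $\rho$ is constant, then $\lambda=\log2$ and $\sigma^2=\pi^2/12$, so the mixing time from $0$ is asymptotic to $\frac14\log_2d$. In contrast, under the hypothesis of (ii), Theorem~\ref{thm:main} shows that the corrected state mixes in a number of steps that is bounded in $d$.

The proof reduces the total variation distance to the distribution of the scalar
\[
L_n=-\log|a_n|=\sum_{k=1}^n\xi_k,\qquad\xi_k=-\log|\cos\theta_k| .
\]

\begin{lem}\label{lem:sandwich}
Consider ESS on a $d$-dimensional space, with $R$ as in Lemma~\ref{lem:warm}. Let $m\ge1$ and $n\ge3m$, and let $s\ge1$ satisfy $d-1-s\sqrt d\ge d/2$. Then
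\[
\P\Big(L_n<\log\frac R{2s}\Big)-\frac{6M}{s^2}-\mathcal D(n,0)\le\tv(X_n,\mu)\le\P(L_{n-2m}<\log R)+Ke^{-c\sqrt m}.
\]
\end{lem}
\begin{proof}
Let $\tau$ be as in the proof of Lemma~\ref{lem:path}. Since $|a_k|$ is non-increasing, \eqref{eq:warm2} gives
\[
\P(\tau=j,\ L_{n-2m}\ge\log R,\ X_j\in A)\le K\mu(A)^{1/4}.
\]
Apply \eqref{eq:warm} to each of these $m$ measures. Their total mass is at least $\P(L_{n-2m}\ge\log R)-Ke^{-c\sqrt m}$, which gives the upper bound.

For the lower bound, choose linear coordinates in which the prior is standard normal and $x=(\|C^{-1/2}x\|,0,\dots,0)$. Let $N(z)=z_2^2+\dots+z_d^2$ and
\[
A=\{z\colon|z_1|\le s,\ |N(z)-(d-1)|\le s\sqrt d\}.
\]
By Chebyshev's inequality, $\mu(A^c)\le M\mu_0(A^c)\le3M/s^2$.

Suppose that both $X_n$ and $\widehat X_n$ lie in $A$. The first coordinate gives $|a_n|\,\|C^{-1/2}x\|\le2s$. Since $N(X_n)=(1-a_n^2)N(\widehat X_n)$, we also have $a_n^2d/2\le2s\sqrt d$. Together these imply $|a_n|R\le2s$. Consequently,
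\[
\P(X_n\notin A)\ge\P(|a_n|R>2s)-\mu(A^c)-\mathcal D(n,0).
\]
Subtracting $\mu(A^c)$ gives the claim.
\end{proof}

\begin{lem}\label{lem:limit}
In the setting of Theorem~\ref{thm:cutoff} we have $\lambda_d\to\lambda\in(0,\infty)$ and $\sigma_d^2\to\sigma^2\in(0,\infty)$. Let $n=n_d\to\infty$, and consider the chain on $\Hs_d$ started at $x_d$. Then $\mathcal D(n,\ell)\to0$ for each finite $\ell$, and $L_n/n\to\lambda$ in probability. Under the hypothesis of part (ii), $(L_n-n\lambda_d)/\sqrt n$ converges in distribution to $\mathcal N(0,\sigma^2)$.
\end{lem}
\begin{proof}
\emph{Uniformity in $d$.} If $\|y-P_dy\|<\delta$, then the $\delta$-ball around $P_dy$ lies in the $2\delta$-ball around $y$. Hence, for large $d$, the discretizations satisfy \eqref{eq:M} with $2M$ in place of $M$. Likewise, $\limsup_d\omega_d(\delta)\le\omega(2\delta)$. The corresponding functions $\chi_d$ therefore satisfy $\chi_d(\eps_d)\to0$ whenever $\eps_d\to0$. Lemma~\ref{lem:path} now gives $\mathcal D(n_d,\ell)\to0$.

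By Lemma~\ref{lem:angle}, in every dimension and conditionally on any past,
\begin{equation}\label{eq:tail}
\P(\xi_k>s)\le8e^{-s}.
\end{equation}
For the stationary chain on $\Hs$, let $h(y)=\E[\xi_1^*\mid Y_0=y]-\lambda$. This function is bounded by an absolute constant. By Lemma~\ref{lem:L2}, for $k\ge0$,
\begin{equation}\label{eq:cov}
\Cov(\xi_1^*,\xi_{k+2}^*)=\E\big[(\xi_1^*-\lambda)\,H^kh(Y_1)\big],\qquad|\Cov(\xi_1^*,\xi_{k+2}^*)|\le Ke^{-c\sqrt k}.
\end{equation}
The same holds on $\Hs_d$, with the analogous function $h_d$ and uniformly in large $d$.

\emph{Convergence of the stationary chains.} The chain on $\Hs_d$ is the projection of ESS on $\Hs$ with likelihood $\rho\circ P_d$, and the two have the same angles. Since $\rho\circ P_d\to\rho$ almost everywhere, the posteriors on $\Hs$ converge to $\mu$ in total variation.

Run the algorithms for $\rho$ and $\rho\circ P_d$ from the same $Y_0\sim\mu$, with the same randomness. Each point $p_{Y_{k-1},w_k}(\gamma_{k,i})$ of the former has a distribution that is absolutely continuous w.r.t.\ $\mu_0$. Almost surely, therefore, $Y_0$ and all these points are continuity points of $\rho$, and no tested likelihood equals the current level. It follows that the first $\ell$ angles of the two runs agree for all large $d$. With \eqref{eq:tail} and \eqref{eq:cov}, this yields $\lambda_d\to\lambda<\infty$ and $\sigma_d^2\to\sigma^2<\infty$.

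\emph{Positivity.} Since $\theta_1^*$ has a density, $\lambda>0$ and $\Var\xi_1^*>0$. In the coordinates of Example~\ref{ex:prior}, almost surely
\[
\cos\theta_1^*=\lim_{N\to\infty}\frac1N\sum_{i\le N}Y_0^{(i)}Y_1^{(i)} .
\]
So $\xi_1^*$ is a symmetric function of $(Y_0,Y_1)$, and reversibility gives $\E[\xi_1^*-\lambda\mid Y_1]=h(Y_1)$. The covariance in \eqref{eq:cov} thus equals $\langle h,H^kh\rangle_\mu$, which is non-negative because $H$ is positive semi-definite. Hence $\sigma^2\ge\Var\xi_1^*>0$.

\emph{Law of large numbers.} We have $|\cos\widehat\theta_k|=|\cos\theta_k|\,|b_{k-1}|/|b_k|$. Therefore, for all $j,\ell\ge1$,
\begin{equation}\label{eq:telescope}
\Big|L_{j+\ell}-L_j+\sum_{k=j+1}^{j+\ell}\log|\cos\widehat\theta_k|\Big|\le-\tfrac12\log(1-a_j^2).
\end{equation}
If $j=j_d\to\infty$, the right-hand side tends to zero in probability by Lemma~\ref{lem:renewal}. For fixed $\ell$, the increment $L_{j+\ell}-L_j$ then converges in distribution to $\xi_1^*+\dots+\xi_\ell^*$. By \eqref{eq:tail} and \eqref{eq:cov},
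\[
\limsup_{d\to\infty}\E\big|\ell^{-1}(L_{j+\ell}-L_j)-\lambda\big|\le K\ell^{-1/2}.
\]
The sequence $(j_d)$ was arbitrary, so this holds uniformly in $j\ge\sqrt{n_d}$. Split $L_n$ into blocks of length $\ell$ and let $\ell\to\infty$. We get $L_n/n\to\lambda$ in $L^1$.

\emph{Central limit theorem.} Take $j=\lceil n^{1/4}\rceil$. Then $\E L_j\le Kj=o(\sqrt n)$, and $\mathcal D(j,\infty)\to0$ by Lemma~\ref{lem:path}. In view of \eqref{eq:telescope}, it suffices to treat the stationary chains on $\Hs_d$.

Put $g_d=\sum_{k\ge0}H_d^kh_d$. Lemma~\ref{lem:L2} and interpolation between $L^2$ and $L^\infty$ show that $\|g_d\|_{L^4(\mu_d)}\le K$. The variables
\[
U_k=\xi_k^*-\lambda_d+g_d(Y_k)-g_d(Y_{k-1})
\]
are martingale differences with $\E U_k^4\le K$. Their sum differs from $\sum_{k\le n}(\xi_k^*-\lambda_d)$ by a term that is bounded in $L^2$, so $\E U_k^2=\sigma_d^2$. Their conditional variances have the form $s_d(Y_{k-1})$ with $\|s_d\|_{L^2(\mu_d)}\le K$. Truncating $s_d$ at a level $N$ and applying Lemma~\ref{lem:L2} gives
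\[
\E\Big|\frac1n\sum_{k\le n}s_d(Y_{k-1})-\sigma_d^2\Big|\le\frac KN+\frac{KN}{\sqrt n}.
\]
So the conditional variances of the array $(U_k/\sqrt n)_{k\le n}$ have a sum that tends to $\sigma^2$ in probability. The fourth moments give the Lindeberg condition. The central limit theorem for martingale arrays \citep[Chapter~3]{HH} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cutoff}]
Apply Lemma~\ref{lem:sandwich} on $\Hs_d$. Let $d\to\infty$ with $m$ and $s$ fixed, and then let $m,s\to\infty$. Note that $R_d\to\infty$.

For $n=\lfloor(1\pm\eta)\log(R_d)/\lambda\rfloor$ with $\eta\in(0,1)$, the law of large numbers in Lemma~\ref{lem:limit} gives $\delta_d(n)\to0$ and $\delta_d(n)\to1$, respectively. Since $\delta_d$ is non-increasing, (i) follows.

For $n$ as in (ii), we have $(\log R_d-n\lambda_d)/(\sigma\sqrt n)\to-t$. By the central limit theorem in Lemma~\ref{lem:limit}, both probabilities in Lemma~\ref{lem:sandwich} converge to the stated Gaussian tail.
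\end{proof}

\section{Summary and outlook}

For bounded lower semicontinuous likelihoods, almost everywhere continuity is enough for ESS to converge from every initial state. An averaged H\"older condition gives the optimal dimension-free rate $\exp(-c\sqrt n)$. In total variation, the dependence on the discretization is carried by the single number $a_n=\prod_k\cos\theta_k$. It determines the time and the profile of the cutoff, and removing it from the output removes the dependence on the dimension.

The constants are not optimized. They depend on $M\ge1/Z$, which can be exponentially large in the amount of data. Our results therefore describe the refinement of a fixed posterior. It would be interesting to know how fast the likelihood may concentrate with $d$ before Theorem~\ref{thm:cutoff} fails. We have also not treated unbounded likelihoods. Finally, Lemma~\ref{lem:adaptive} does not depend on how the angles are selected, so it may be useful for other samplers that combine prior draws linearly.

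\appendix
\section{Technical proofs}

\subsection{Proof of Lemma~\ref{lem:L2}}\label{app:L2}

We use two classical inequalities. Let $Y,W\sim\mu_0$ be independent, let $|r|<1$, and put $Y'=rY+\sqrt{1-r^2}\,W$. Hypercontractivity \citep{Nelson} gives
\begin{equation}\label{eq:hyper}
\P(Y\in A,\ Y'\in A)\le\mu_0(A)^{2/(1+|r|)}.
\end{equation}
Reverse hypercontractivity (\citealp{Borell}; see \citealp{MORSS} for the two-function form) gives
\begin{equation}\label{eq:reverse}
\E f(Y)g(Y')\ge\mu_0(f^p)^{1/p}\mu_0(g^q)^{1/q}
\end{equation}
for bounded $f,g\ge0$ and $p,q\in(0,1)$ with $r^2\le(1-p)(1-q)$. Both extend from $\R^d$ to $\Hs$ by conditioning on finitely many coordinates.

\emph{A lower bound on the flow.} Let $0\le f\le\one_D$ with $s=\mu_0(f)>0$, and let $\mu(B)\ge1/2$. A first proposal $y'$ from $y$ is accepted with probability $\min\{1,\rho(y')/\rho(y)\}\ge\rho(y')$. Apply \eqref{eq:reverse} with $g=\rho\one_B$, $q=1/2$ and $p=1-1/\ell$, where $\ell=2+\log(1/s)$. Then $\mu_0(f^p)^{1/p}\ge s^{1/p}\ge s/e$ and $\mu_0(g^{1/2})^2\ge Z^2/4$. Integrating over the angles with $\cos^2\gamma\le1/(2\ell)$ yields
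\begin{equation}\label{eq:flow}
\int f(y)H(y,B)\,\mu_0(\dint y)\ge\frac{cs}{\sqrt{\log(e/s)}}.
\end{equation}
Write $Q(A,B)=\int_AH(y,B)\,\mu(\dint y)$. With $f=\rho\one_A$ we obtain, for every $\eps\in(0,1)$,
\[
Q(A,B)\ge\frac{c\,(\mu(A)-\eps)}{\sqrt{\log(e/\eps)}}.
\]

\emph{The case $\kappa=1/2$.} We derive a weak Poincar\'e inequality in the sense of \citet{RW}; see \citet{PRSW} for the use of such inequalities in slice sampling. Let $\mathcal E(f)=\langle f,f-Hf\rangle_\mu$. Let $|f|\le1$, and let $g$ be $f$ minus a median of $f$. By reversibility,
\[
\mathcal E(f)\ge\int g_+(y)^2H(y,\{g\le0\})\,\mu(\dint y)=\int_0^4Q(\{g_+^2>s\},\{g\le0\})\,\dint s\ge\frac{c\,(\mu(g_+^2)-4\eps)}{\sqrt{\log(e/\eps)}}.
\]
The same holds for $g_-$, so
\[
\Var_\mu f\le K\sqrt{\log(e/\eps)}\;\mathcal E(f)+8\eps .
\]
Positive semi-definiteness gives $\Var_\mu(Hf)\le\Var_\mu f-\mathcal E(f)$. By iteration,
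\[
\Var_\mu(H^mf)\le8\eps+\exp\big(-cm/\sqrt{\log(e/\eps)}\big).
\]
The choice $\eps=e^{-\sqrt m}$ proves the claim.

\emph{The case $\kappa=1$.} Assume \eqref{eq:G}, and let $\mu(A)\le1/2$. Put $\varphi(t)=\mu_0(A\cap\{\rho>t\})$, so that $\int_0^1\varphi(t)\,\dint t=Z\mu(A)$. For $\eps\in(0,1)$, let $t_0=\inf\{t\ge0\colon\varphi(t)\le\eps\}$.

Consider one stationary transition, with level $T$. By \eqref{eq:G}, the event
\[
F=\{Y_0\in A,\ \sin^2\theta_1^*\ge1/(2M)\}
\]
has probability at least $\mu(A)/(2M)$. We cover it by three parts.
\begin{enumerate}
\item[(a)] The part where $Y_1\notin A$ has probability at most $Q(A,A^c)$.
\item[(b)] The part where $T\le t_0$ has probability at most $t_0/Z$. If $t_0>0$, then $f=\one_{A\cap\{\rho\ge t_0\}}$ satisfies $\mu_0(f)\ge\eps$ and $t_0f\le\rho\one_A$. By \eqref{eq:flow}, we get $t_0/Z\le K_\eps Q(A,A^c)$, where $K_\eps$ depends only on $M$ and $\eps$.
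\item[(c)] Consider the part where $Y_1\in A$ and $T>t_0$. The pair $(Y_0,T)$ has distribution $Z^{-1}\one\{t<\rho(y)\}\,\mu_0(\dint y)\,\dint t$, and $\rho(Y_1)>T$. By Lemma~\ref{lem:angle} and \eqref{eq:hyper}, this part has probability at most
\[
\frac KZ\int_{t_0}^1\varphi(t)^{1+c}\,\dint t\le K\eps^c\mu(A).
\]
\end{enumerate}
Choose $\eps$ with $K\eps^c\le1/(4M)$. Then $Q(A,A^c)\ge c\mu(A)$ whenever $\mu(A)\le1/2$. Cheeger's inequality \citep{LS} gives $\mathcal E(f)\ge(c^2/8)\Var_\mu f$ for all $f\in L^2(\mu)$. Together with positive semi-definiteness, this proves the geometric bound.\qed

\subsection{Proof of Lemma~\ref{lem:renewal}}\label{app:renewal}

\emph{The case $\kappa=1/2$.} We first show that
\begin{equation}\label{eq:Vtail}
\sup_{n\ge0}\P(V_n>v)\le Ke^{-c\sqrt v}.
\end{equation}
We may assume that $v$ is large, and in particular that $v\ge2V_0=4\|x\|^2$. Since $\tr C\le M$, we have $\E\exp(\|w_1\|^2/4M)\le e^{1/2}$. By Chernoff's bound there is an $\eta>0$, depending only on $M$, such that for $\ell=\lfloor\eta v\rfloor$,
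\[
\P(\zeta_1+\dots+\zeta_\ell>v/4)\le e^{-cv}.
\]
For $n\le\ell$, inequality \eqref{eq:V} then gives $\P(V_n>v)\le e^{-cv}$.

Let $n>\ell$. Suppose that $V_{n-\ell}\le2v$ and $\zeta_{n-\ell+1}+\dots+\zeta_n\le v/4$. Then $V_k\le3v$ for $n-\ell\le k\le n$. So each event $E_k(3v)$ with $n-\ell<k\le n$ produces a renewal, at which the factor in \eqref{eq:V} is at most $0.51$. If at least two of these events occur, then $V_n\le0.51^2\cdot2v+v/4<v$. Their number is binomial with mean at least $c\sqrt v$. Thus
\[
\P(V_n>v)\le\one\{n>\ell\}\,\P(V_{n-\ell}>2v)+Ke^{-c\sqrt v}.
\]
Iterate with $2v,4v,\dots$ in place of $v$. The iteration stops after finitely many steps, and the sum of the errors gives \eqref{eq:Vtail}. In particular, $\E V_n\le K$.

Now take $v(m)=4M^2m$. By \eqref{eq:Vtail}, all of $V_n,\dots,V_{n+m-1}$ are at most $v(m)$, except with probability $Kme^{-c\sqrt m}$. The number of events $E_k(v(m))$ with $n<k\le n+m$ is binomial with mean at least $c\sqrt m$. By Chernoff's bound, this time interval contains at least $c\sqrt m$ renewals, except with probability $Ke^{-c\sqrt m}$. Each renewal divides $|a_k|$ by at least $8$. Both remaining claims follow.

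\emph{The case $\kappa=1$.} Let $\E_{k-1}$ denote expectation given the first $k-1$ transitions. By \eqref{eq:G} and \eqref{eq:V},
\[
\E a_n^2\le(1-1/M)^n,\qquad\E_{k-1}V_k\le\Big(1-\frac1{2M}\Big)V_{k-1}+1+2M .
\]
This proves the first two claims.

For the third, take $v(m)=v:=4M(1+2M)$ and $\Lambda=(2+2M)/\P(E_1(v))$. Let $N_k$ be the event that $k$ is not a $v$-renewal. Then
\[
\E_{k-1}\big[(V_k+\Lambda)\one_{N_k}\big]\le V_{k-1}+\Lambda-\begin{cases}V_{k-1}/(4M),&V_{k-1}>v,\\1,&V_{k-1}\le v.\end{cases}
\]
In both cases the right-hand side is at most $(1-c)(V_{k-1}+\Lambda)$. Iterating from time $n$ gives
\[
\Lambda\,\P(N_{n+1}\cap\dots\cap N_{n+m})\le(1-c)^m(\E V_n+\Lambda),
\]
which completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:sharp}}\label{app:sharp}

We construct a constraint that pushes one coordinate far into the tail while the chain forgets its initial state. In this subsection all constants are absolute.

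\emph{The target.} Let $R=\sqrt n$ and $z_0=1000$. On $\Hs=\R\times\R^N$, with points $(z,y)$, take $C=\operatorname{diag}(1,I_N/N)$. Let $\rho$ be the indicator of the open set
\[
\{|z|<1\}\cup G,\qquad G=\{z>z_0+R|y|^4\},
\]
and start at $x=(z_0+1,0)$. We will take $N$ large, depending on $n$.

Clearly \eqref{eq:M} holds with an absolute $M$. We check \eqref{eq:Hol} with $\alpha=1$, for which it suffices to consider $\delta\le1/4$. The slab contributes $O(\delta)$ to $\omega(\delta)$. For fixed $y$, the $\delta$-ball around $(z,y)$ meets both $G$ and $G^c$ only if $z$ lies in an interval of length at most $10R\delta(1+|y|)^3$. If $|y|\ge1/2$, this interval lies above $R/256$. Hence
\[
\omega(\delta)\le K\delta\big(1+Re^{-cR^2}+R\,\mu_0(|y|<1/2)\big)\le K\delta
\]
for large $N$. Also, $\mu(G)\le Ke^{-n/2}$ for large $N$, because $|y|\to1$ in $\mu_0$-probability.

On $D$, the indicator $\one_G$ agrees with the $1$-Lipschitz function $\min\{1,(z-1)_+\}$. So $\mathcal W(X_n,\mu)\ge\P(X_n\in G)-\mu(G)$, and it suffices to prove that
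\begin{equation}\label{eq:survive}
\liminf_{N\to\infty}\P(X_1,\dots,X_n\in G)\ge e^{-KR}.
\end{equation}

\emph{The limit chain.} As $N\to\infty$, the Gram matrix of the $y$-components of $w_1,\dots,w_n$ tends to the identity in probability. In the variables $(z,u)$ with $u=|y|^2$, the ellipse through the current state then becomes
\[
\gamma\mapsto\big(z\cos\gamma+g\sin\gamma,\ u+(1-u)\sin^2\gamma\big),\qquad g\sim\mathcal N(0,1).
\]
Run the shrinkage procedure on these curves, starting from $(z_0+1,0)$. In $n$ transitions this limit chain tests finitely many points, and almost surely none of them lies on the boundary of $D$. With probability tending to one, ESS makes the same decisions. It therefore suffices to prove the bound in \eqref{eq:survive} for the limit chain. Along it, $u\in[0,1)$ is non-decreasing.

\emph{Leaving $G$.} To leave $G$ from $(z,u)$, the chain must enter the slab. This requires $|\cos\theta|<(1+|g|)/z$. By Lemma~\ref{lem:angle}, the probability $e(z,u)$ of leaving satisfies
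\begin{equation}\label{eq:exit}
e(z,u)\le\frac{16}{z_0+Ru^2}\le\min\Big\{\frac1{60},\ \frac{32R}{v^2}\Big\},\qquad v:=\sqrt R+Ru\in[\sqrt R,2R].
\end{equation}

\emph{Progress within $G$.} Let $(z,u)\in G$ with $u\le1/2$, and put $\eta=1/(2z_0v)$. Suppose that $g\in[1,2]$. For $\gamma\in(0,\eta]$ and $s=\sin\gamma$, the bound $\cos\gamma\ge1-s^2$ gives
\[
z\cos\gamma+gs-z_0-R(u+s^2)^2\ge s\big(1-(z_0+3v)s-v^2s^3\big)>0 .
\]
So the slice contains $(0,\eta]$. With probability $1/4$, the first $\gamma_i$ in $[-\eta,\eta]$ lies in $[\eta/2,\eta]$. By \eqref{eq:visible}, the output $\theta$ is then this point or an earlier one, so $|\theta|\ge\eta/2$. If moreover the new state lies in $G$, then $\cos\theta>0$ because $g\le2$, and hence $|\sin\theta|\ge\eta/4$.

Since $\frac14\P(1\le g\le2)>\frac1{30}$, it follows from \eqref{eq:exit} that, with probability at least $1/60$, the chain stays in $G$ and $v$ increases by at least $R\eta^2/32=cR/v^2$.

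\emph{Survival.} Let $\E'$ refer to the chain whose one-step kernel is conditioned on staying in $G$. The progress bound also holds for this chain. Let $e_k$ be the value of $e$ at its $k$th state. By Jensen's inequality, the probability that the limit chain stays in $G$ for $n$ steps is
\[
\E'\prod_{k<n}(1-e_k)\ge\exp\Big(-2\,\E'\sum_{k<n}e_k\Big).
\]
Put $v_j=2^j\sqrt R$. The expected number of states with $u\le1/2$ and $v\in[v_j,2v_j)$ is at most $Kv_j^3/R$. By \eqref{eq:exit}, they contribute at most $Kv_j$ to the expected sum. Summing over the $j$ with $v_j\le2R$ gives $KR$. The states with $u>1/2$ contribute at most $64n/R=64R$. This proves \eqref{eq:survive}.\qed

\begin{thebibliography}{99}

\bibitem[Andrieu et~al.(2024)]{ALPW}
Andrieu, C., Lee, A., Power, S. and Wang, A.Q. (2024). Explicit convergence bounds for Metropolis Markov chains: isoperimetry, spectral gaps and profiles. \emph{Ann. Appl. Probab.} \textbf{34}. arXiv:2211.08959.

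\bibitem[Borell(1982)]{Borell}
Borell, C. (1982). Positivity improving operators and hypercontractivity. \emph{Math. Z.} \textbf{180} 225--234.

\bibitem[Carigi et~al.(2026)]{CGMS}
Carigi, G., Glatt-Holtz, N.E., Mondaini, C.F. and Senn, G. (2026). On the mixing properties of some preconditioned multiproposal Markov chain Monte Carlo algorithms. arXiv:2607.04466.

\bibitem[Hairer et~al.(2014)]{HSV}
Hairer, M., Stuart, A.M. and Vollmer, S.J. (2014). Spectral gaps for a Metropolis--Hastings algorithm in infinite dimensions. \emph{Ann. Appl. Probab.} \textbf{24} 2455--2490.

\bibitem[Hall and Heyde(1980)]{HH}
Hall, P. and Heyde, C.C. (1980). \emph{Martingale Limit Theory and Its Application}. Academic Press.

\bibitem[Hasenpflug et~al.(2025)]{HTR}
Hasenpflug, M., Telezhnikov, V. and Rudolf, D. (2025). Reversibility of elliptical slice sampling revisited. \emph{Bernoulli} \textbf{31}. arXiv:2301.02426.

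\bibitem[Janson(1997)]{Janson}
Janson, S. (1997). \emph{Gaussian Hilbert Spaces}. Cambridge University Press.

\bibitem[Kim and Rao(2026)]{KR}
Kim, M. and Rao, V. (2026). Spectral gap inheritance for Metropolis--Hastings with reversible proposals. arXiv:2611.02381.

\bibitem[Lawler and Sokal(1988)]{LS}
Lawler, G.F. and Sokal, A.D. (1988). Bounds on the $L^2$ spectrum for Markov chains and Markov processes: a generalization of Cheeger's inequality. \emph{Trans. Amer. Math. Soc.} \textbf{309} 557--580.

\bibitem[Marco and Tokdar(2026)]{MT}
Marco, N. and Tokdar, S.T. (2026). Adaptive generalized elliptical slice sampling. arXiv:2605.21659.

\bibitem[Mossel et~al.(2006)]{MORSS}
Mossel, E., O'Donnell, R., Regev, O., Steif, J.E. and Sudakov, B. (2006). Non-interactive correlation distillation, inhomogeneous Markov chains, and the reverse Bonami--Beckner inequality. \emph{Israel J. Math.} \textbf{154} 299--336.

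\bibitem[Murray et~al.(2010)]{MAM}
Murray, I., Adams, R.P. and MacKay, D.J.C. (2010). Elliptical slice sampling. In \emph{Proceedings of AISTATS} 541--548.

\bibitem[Natarovskii et~al.(2021)]{NRS}
Natarovskii, V., Rudolf, D. and Sprungk, B. (2021). Geometric convergence of elliptical slice sampling. In \emph{Proceedings of ICML}. arXiv:2105.03308.

\bibitem[Neal(2003)]{Neal}
Neal, R.M. (2003). Slice sampling. \emph{Ann. Statist.} \textbf{31} 705--767.

\bibitem[Nelson(1973)]{Nelson}
Nelson, E. (1973). The free Markoff field. \emph{J. Funct. Anal.} \textbf{12} 211--227.

\bibitem[Pedrotti and Salez(2025)]{PS}
Pedrotti, F. and Salez, J. (2025). A transport approach to the cutoff phenomenon. arXiv:2509.08560.

\bibitem[Power et~al.(2024)]{PRSW}
Power, S., Rudolf, D., Sprungk, B. and Wang, A.Q. (2024). Weak Poincar\'e inequality comparisons for ideal and hybrid slice sampling. arXiv:2402.13678.

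\bibitem[R\"ockner and Wang(2001)]{RW}
R\"ockner, M. and Wang, F.-Y. (2001). Weak Poincar\'e inequalities and $L^2$-convergence rates of Markov semigroups. \emph{J. Funct. Anal.} \textbf{185} 564--603.

\bibitem[Saussol(2000)]{Saussol}
Saussol, B. (2000). Absolutely continuous invariant measures for multidimensional expanding maps. \emph{Israel J. Math.} \textbf{116} 223--248.

\end{thebibliography}

\end{document}
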